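\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\nd}{\mathsf{nd}}
\newcommand{\TJ}{\mathsf{TJ}}
\newcommand{\mso}{$\mathsf{MSO}_1$}
\newcommand{\MSOR}{$\mathsf{MSO}_1$-$\mathrm{R}$}

\title{Shortest MSO Reconfiguration by Pouring Tokens}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In reconfiguration under token jumping, one vertex set has to be turned into
another by exchanging one vertex at a time, and every set on the way has to be
feasible. Gima, Ito, Kobayashi, and Otachi [ESA 2022, Algorithmica 2024] proved
that for feasibility conditions in monadic second-order logic, finding a
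shortest transformation is fixed-parameter tractable parameterized by the
neighborhood diversity $\nd$ and the formula length. Their proof analyzes an
auxiliary graph of ``shapes'' and solves a minimum-cost circulation problem for
each of its paths.

We give a short elementary proof of this theorem. We show that some shortest
transformation consists of boundedly many \emph{pourings}, each determined by a
pair of vertex types. The algorithm just tries all short lists of pairs. As a
by-product, we obtain the running time $2^{O(\nd^3)} n^{O(1)}$ for every fixed
formula.
\end{abstract}

\section{Introduction}

Combinatorial reconfiguration studies whether, and how quickly, one solution of
a problem can be changed into another by small steps through
solutions~\cite{Ito11}. Many such problems are PSPACE-complete, so it is useful
to have \emph{meta-theorems} that give tractability for a whole family of them
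on restricted graphs. For vertex sets defined in monadic second-order logic,
Mouawad et al.~\cite{Mouawad14} gave one whose parameter includes both the
treewidth and the number of steps. Wrochna~\cite{Wrochna18} showed that the
number of steps cannot be dropped, even on graphs of constant bandwidth.

Gima, Ito, Kobayashi, and Otachi~\cite{GIKO} discovered that it can be dropped
when the graph parameter is neighborhood diversity. Their algorithm even finds
a shortest transformation, although its length is not bounded in terms of the
parameter. In this paper, we give a direct reason for this: some shortest
transformation has a \emph{description} of bounded length.

\subsection{Our results}

Let \MSOR{} be the token jumping problem for the vertex sets satisfying an
\mso{} formula $\phi$ (see Section~\ref{sec:pre} for definitions). Think of the
classes of equally colored twins as jugs that hold tokens. A \emph{pouring}
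moves tokens from one jug to another, one by one, until either jug is almost
empty or almost full. We prove the following.
\begin{enumerate}
  \item Every yes-instance has a shortest transformation that consists of
  pourings, whose number is bounded by a function of $\nd+|\phi|$.
  \begin{itemize}
    \item Exhaustive search then gives the full theorem of Gima et al.,
    including the computation of a shortest sequence
    (Theorem~\ref{thm:main}).
  \end{itemize}
  \item For every fixed $\phi$, the same search with a table of visited states
  takes time $2^{O(\nd^3)}n^{O(1)}$ (Corollary~\ref{cor:time}).
\end{enumerate}

\subsection{Related work}

The only earlier proof of Theorem~\ref{thm:main} that we know is the original
one~\cite{GIKO}. It starts from a fact on model checking due to
Lampis~\cite{Lampis12} and groups vertex sets by their \emph{shapes}, a notion
of Knop et al.~\cite{Knop19}. It then characterizes, by a case analysis, the
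pairs of shapes that one jump can connect. For each path in the resulting shape
graph, it builds a layered network and finds a minimum-cost integer
circulation~\cite{Tardos85}. Finally, it reroutes and schedules the flow to
recover a legal sequence of jumps. The enumeration of paths gives a time bound
doubly exponential in $\nd$.

We keep the setup of that proof: Lampis's fact, signatures, and the use of the
input sets as colors. The idea that a shortest sequence need not return to a
shape, used in Lemma~\ref{lem:count}, is also from~\cite{GIKO}. Our contribution
is Lemmas~\ref{lem:shift} and~\ref{lem:pour}, two short inductions that replace
the shape graph, the network, the circulation algorithm, and the scheduling.
The first is modeled on the classical exchange argument for optimal offline
paging~\cite{Belady66,Mattson70}. Lampis's fact is the only result that we
import.

Shapes and flows were also used by Bousquet et al.~\cite{Bousquet25} for
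solution discovery. Fernau and Mann~\cite{FernauMann25} reconfigure alliances by
enumerating a pair of twin classes for each jump, with the number of jumps as
an additional parameter. Eickmeyer et al.~\cite{Eickmeyer26} complemented the
results of~\cite{GIKO} with hardness for first-order formulas on paths and on
disjoint unions of stars or cliques. The paper~\cite{GIKO} also has separate
results on treedepth, which we do not treat here.

\section{Preliminaries}
\label{sec:pre}

For integers $a$ and $b$, we write $[a,b]$ for the possibly empty set of
integers $i$ with $a\le i\le b$. The $i$th unit vector is $e_i$.

\paragraph{Colored graphs.}
A \emph{colored graph} is a graph $G=(V,E)$ together with a list of subsets of
$V$, its \emph{colors}. Isomorphisms have to preserve colors. We put $n=|V|$.

\paragraph{Monadic second-order logic.}
An \mso{} formula is built from equality, adjacency, and membership in colors
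and set variables, using Boolean connectives and quantifiers over vertices and
vertex sets. If $\psi$ has $q_{\mathrm s}$ set quantifiers and $q_{\mathrm v}$
vertex quantifiers, we put
$\mathsf q(\psi)=\max\{1,2^{q_{\mathrm s}}q_{\mathrm v}\}$.

\paragraph{Problem definitions.}
Let $\phi$ be an \mso{} formula with one free set variable. A set
$X\subseteq V$ is \emph{feasible} if $G\models\phi(X)$. A
\emph{$\TJ(\phi)$-sequence} of length $\ell$ is a sequence
$S_0,\dots,S_\ell$ of feasible sets in which each set arises from its
predecessor by removing one vertex and adding another. An instance of \MSOR{}
consists of $\phi$, a colored graph $G$, and feasible sets $S,S'$ of a common
size $k$. It is a yes-instance if some $\TJ(\phi)$-sequence leads from $S$ to
$S'$.

\paragraph{Graph parameters.}
Vertices $u,v$ are \emph{twins} if $N(u)\setminus\{v\}=N(v)\setminus\{u\}$.
This is an equivalence relation, and the number of its classes is the
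\emph{neighborhood diversity} $\nd(G)$. A \emph{type} is a maximal set of twins
that have the same colors. The types can be computed in polynomial time, and
permuting the vertices within a type is an automorphism of $G$.

\section{\MSOR{} parameterized by neighborhood diversity}

Our goal is the following statement.

\begin{theorem}[Gima, Ito, Kobayashi, and Otachi~\cite{GIKO}]
\label{thm:main}
For some computable function $f$, one can decide \MSOR{} in time
$f(\nd(G)+|\phi|)\cdot n^{O(1)}$. Within the same time, one can compute a
shortest $\TJ(\phi)$-sequence from $S$ to $S'$ if there is any.
\end{theorem}

The proof is in Section~\ref{sec:shortest}. After replacing sets by vectors of
token counts, we show that a shortest path can always start with a pouring, and
then that a shortest path has room for only a few pourings.
Section~\ref{sec:time} improves the running time and is not needed for the
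theorem.

\subsection{Finding a shortest sequence}
\label{sec:shortest}

Discard the colors that do not occur in $\phi$, and add $S$ and $S'$ as colors.
Let $V_1,\dots,V_t$ be the resulting types, so that
$t\le 2^{|\phi|+2}\nd(G)$. We refer to types by their indices, and put
\[
  q=\mathsf q(\phi),\qquad n_i=|V_i|,\qquad I_i=[q,\,n_i-q].
\]
We call $I_i$ the \emph{middle range} of type $i$. The \emph{signature} of
$X\subseteq V$ is the vector $\sigma(X)=(|X\cap V_1|,\dots,|X\cap V_t|)$.

\begin{proposition}[Lampis~\cite{Lampis12}]
\label{prop:lampis}
Let $\psi$ be an \mso{} sentence. If a type of a colored graph has more than
$\mathsf q(\psi)$ vertices, then deleting one of them does not change the truth
value of $\psi$.
\end{proposition}

Apply this to $\phi$ with $X$ regarded as a color. We may delete vertices until
each $V_i\cap X$ and each $V_i\setminus X$ that had more than $q$ vertices has
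exactly $q$. At most $2tq$ vertices remain, so brute force tests the
feasibility of $X$ in time $2^{O(tq|\phi|)}n^{O(1)}$. Moreover, for
$x=\sigma(X)$, the remaining colored graph is determined up to isomorphism by
the numbers $\min\{x_i,q\}$ and $\min\{n_i-x_i,q\}$, and both equal $q$ when
$x_i\in I_i$. This gives the only property of $\phi$ that we need.

\begin{observation}
\label{obs:middle}
Feasibility depends only on the signature, and it is unaffected by changing
coordinates within their middle ranges.
\end{observation}

For distinct types $a,b$, the \emph{move} $a\to b$ adds $u_{ab}=e_b-e_a$ to a
vector. Let $H$ be the graph on the signatures of the feasible sets of size
$k$, where two signatures are adjacent if they differ by a move. (The algorithm
will not construct $H$.) Let $\delta(x)$ be the distance in $H$ from $x$ to
$\sigma(S')$.

A jump either keeps the signature or changes it by a move. Conversely, we can
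follow a path of $H$ from $\sigma(S)$ to $\sigma(S')$, starting at $S$, by
realizing each move $a\to b$ as a jump from any occupied vertex of $V_a$ to any
unoccupied vertex of $V_b$. All sets obtained are feasible, and the last one is
$S'$ because $S'$ is a union of types. Hence it suffices to find a shortest
$\sigma(S)$--$\sigma(S')$ path in $H$, or to determine that there is none.

Type $i$ is \emph{free} at $x$ if $q<x_i<n_i-q$, and \emph{critical} otherwise.
If $i$ is free, then $x_i-1$, $x_i$, and $x_i+1$ lie in $I_i$. At $\sigma(S')$,
all types are critical.

A \emph{run} $(a\to b)^m$ is a path in $H$ that repeats the move $a\to b$
exactly $m\ge1$ times. It is a \emph{pouring} if $a$ and $b$ are both free
after each of the first $m-1$ moves, and at least one of them is critical after
the last. A pouring is determined by its first vertex and the pair $(a,b)$.
Every run that ends with one of its two types critical starts with a pouring.

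We first show that of any two types in their middle ranges, one is at least as
good a place for tokens as the other. Let $x\in V(H)$ satisfy $x_i\in I_i$ and
$x_j\in I_j$, where $i\ne j$. An \emph{$(i,j)$-shift} of $x$ is a vector
$x+\lambda u_{ij}$, with an integer $\lambda\ge0$, whose coordinates $i$ and
$j$ still lie in their middle ranges. By Observation~\ref{obs:middle}, it is a
vertex of $H$.

\begin{lemma}
\label{lem:shift}
Let $x,i,j$ be as above, with $\delta(x)<\infty$. After possibly exchanging $i$
and $j$, every $(i,j)$-shift $z$ of $x$ satisfies $\delta(z)\le\delta(x)$.
\end{lemma}

\begin{proof}
We use induction on $\delta(x)$. If $i$ or $j$ is critical at $x$, then its
coordinate is an endpoint of its middle range, so in one of the two directions
the only shift is $x$ itself. This covers the case $\delta(x)=0$.

Otherwise, let $x'$ be a neighbor of $x$ with $\delta(x')=\delta(x)-1$. Since
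$i$ and $j$ are free at $x$, the induction hypothesis applies to $x'$. Order
$i,j$ as it prescribes, and let $z=x+\lambda u_{ij}$ be a shift of $x$ with
$\lambda\ge1$. It is enough to find an $(i,j)$-shift of $x'$ that is equal or
adjacent to $z$.

If $x'+\lambda u_{ij}$ is a shift of $x'$, take it. If not, then the move from
$x$ to $x'$ decreased coordinate $i$ or increased coordinate $j$. Take
$x'+(\lambda-1)u_{ij}$, which is a shift of $x'$ because $x'_i\ge x_i-1$ and
$x'_j\le x_j+1$. It differs from $z$ by $u_{ij}-(x'-x)$. This is the difference
of two moves with a common source or a common destination, and so it is a move
or zero.
\end{proof}

Call a walk from $x$ \emph{optimal} if it is an initial part of a shortest path
from $x$ to $\sigma(S')$.

\begin{lemma}
\label{lem:pour}
If $0<\delta(x)<\infty$, then there is an optimal pouring from $x$.
\end{lemma}

\begin{proof}
It suffices to find an optimal run that ends with one of its two types
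critical. We use induction on $\delta(x)$. Take an optimal move $a\to b$ from
$x$ to $x'$. If $a$ or $b$ is critical at $x'$, we are done. Otherwise
$x_a\in I_a$, $x_b\in I_b$, and $x'\ne\sigma(S')$. By induction, there is an
optimal pouring $(c\to d)^m$ from $x'$ to some $y$. Thus
\[
  (a\to b)\,(c\to d)^m
\]
is an optimal walk from $x$ to $y$. We have $c\ne b$ and $d\ne a$, since
otherwise its first two moves could be replaced by at most one. If
$(c,d)=(a,b)$, then this walk is the desired run, so assume otherwise.

The first move can be postponed. Indeed, $a$ and $b$ are free at $x'$, and the
pouring stops as soon as one of its types becomes critical. So along the
pouring, coordinate $a$ stays in $[q,x_a-1]$ and coordinate $b$ stays in
$[x_b+1,n_b-q]$. Subtracting $u_{ab}$ from its vertices therefore changes these
coordinates within their middle ranges. By Observation~\ref{obs:middle},
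\[
  (c\to d)^m\,(a\to b)
\]
is also an optimal walk from $x$ to $y$. If a type in
$\{c,d\}\setminus\{a,b\}$ is critical at $y$, then the first $m$ moves of this
walk form the desired run.

In the remaining case, $c=a$ or $d=b$. The two possibilities are exchanged by
counting unoccupied vertices instead of tokens, so assume $c=a$. Then $a$ is
critical at $y$, while $b$ and $d$ are distinct and free after every move of
the pouring. In particular, coordinates $a,b,d$ lie in their middle ranges at
both $x$ and $y$. By Lemma~\ref{lem:shift}, we can write $\{b,d\}=\{i,j\}$ so
that no $(i,j)$-shift of $y$ increases $\delta$. We now redirect as many tokens
as possible from $i$ to $j$. Write $y=x+\alpha u_{ai}+\beta u_{aj}$, where
$\alpha,\beta\ge1$ and $\alpha+\beta=m+1$, and put
$\lambda=\min\{\alpha,\ n_j-q-y_j\}$. The moves
\[
  (a\to j)^{\beta+\lambda}\,(a\to i)^{\alpha-\lambda}
\]
lead from $x$ to $y+\lambda u_{ij}$ and keep coordinates $a,i,j$ in their
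middle ranges. Hence they form a walk in $H$ of length $m+1$ that ends at an
$(i,j)$-shift of $y$, and this walk is optimal. After its first
$\beta+\lambda$ moves, $a$ is critical if $\lambda=\alpha$, and $j$ is critical
otherwise.
\end{proof}

It remains to count the pourings. Put $N=(2q+3)^t$.

\begin{lemma}
\label{lem:count}
If $H$ has a $\sigma(S)$--$\sigma(S')$ path, then it has a shortest one that is
a concatenation of fewer than $N$ pourings.
\end{lemma}

\begin{proof}
Repeated use of Lemma~\ref{lem:pour} gives a shortest path that is a
concatenation of pourings. Let $x^0=\sigma(S)$, and let $x^1,\dots,x^p$ be the
ends of the pourings. The \emph{shape} of a signature is obtained by replacing
the coordinate of each free type by $*$. Each type has at most $2q+2$ critical
values, so there are at most $N$ shapes. We show that $x^0,\dots,x^p$ have
distinct shapes.

Suppose that $x=x^r$ and $y=x^s$ have the same shape, where $r<s$. They differ
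only at free types. By Observation~\ref{obs:middle}, we can go from $x$ to $y$
in $\|x-y\|_1/2$ moves, always moving from a coordinate that is too large to
one that is too small. Hence every move of our shortest path between $x$ and
$y$ reduces the $\ell_1$-distance to $y$ by $2$, and so none of them involves a
type $i$ with $x_i=y_i$. But the last of them involves a type $i$ that is
critical at $y$, and $x_i=y_i$ since the shapes agree. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Try every list of fewer than $N$ ordered pairs of distinct types. Starting from
$\sigma(S)$, process the pairs in order: for a pair $(a,b)$, make the move
$a\to b$ and repeat it while both $a$ and $b$ are free. Discard the list if a
vector outside $V(H)$ occurs or if the final vector is not $\sigma(S')$. By
Lemma~\ref{lem:count}, some list survives exactly when we have a yes-instance,
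and a surviving list with the fewest moves gives a shortest sequence. There are
at most $t^{2N}$ lists, and each needs $O(Nn)$ feasibility tests.
\end{proof}

\subsection{A by-product: Single-exponential time}
\label{sec:time}

The search becomes faster if we merge lists that lead to the same signature.

\begin{corollary}
\label{cor:time}
Theorem~\ref{thm:main} holds with running time
$2^{O(t^3\log(q+1)+tq|\phi|)}n^{O(1)}$. For fixed $\phi$, this is
$2^{O(\nd(G)^3)}n^{O(1)}$.
\end{corollary}

\begin{proof}
For $h=0,\dots,N-1$, tabulate the signatures reachable from $\sigma(S)$ by $h$
pourings, each with a list of $h$ pairs that reaches it in the fewest moves.
Each table is obtained from the previous one by trying all pairs on all
entries. It suffices to bound the size of a table.

Call the numbers $r$ and $n_i-r$, for $r\in[0,q]$ and $i\in[1,t]$,
\emph{basic}. The coordinates of $\sigma(S)$ are basic. Consider a pouring from
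$x$ to $y$ whose two types are $i$ and $j$, with $i$ critical at $y$. Then
$y_i$ is basic and $y_j=x_i+x_j-y_i$. So after $h$ pourings, the coordinates are
signed sums of basic numbers with $t+2h$ terms in total. Each coordinate thus
has the form $\gamma_0+\sum_{i=1}^t\gamma_in_i$, with integer coefficients of
absolute value at most $M=q(t+2N)$. A table therefore has at most
$(2M+1)^{t(t+1)}=2^{O(t^3\log(q+1))}$ entries.
\end{proof}

\section{Conclusion}

We derived the meta-theorem for neighborhood diversity from a normal form: some
shortest transformation is a bounded list of pourings. The normal form uses the
logic only through Observation~\ref{obs:middle}, so it holds for every
feasibility condition with that property.

Lemmas~\ref{lem:shift} and~\ref{lem:pour} redirect tokens between arbitrary
types, so the proof does not apply to token sliding, where tokens must follow
edges. It would be interesting to know whether a similar normal form exists
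there. Another question is whether the exponent $\nd^3$ in
Corollary~\ref{cor:time} can be made linear.

\begin{thebibliography}{99}

\bibitem{Belady66}
L.~A. Belady,
\emph{A study of replacement algorithms for a virtual-storage computer},
IBM Systems Journal 5 (1966), 78--101.

\bibitem{Bousquet25}
N.~Bousquet, A.~E. Mouawad, S.~Maaz, N.~Nishimura, and S.~Siebertz,
\emph{On algorithmic meta-theorems for solution discovery: Tractability and
barriers}, arXiv:2510.17344, 2025.

\bibitem{Eickmeyer26}
K.~Eickmeyer, T.~Gima, M.~Lampis, V.~Mitsou, E.~Nemery, Y.~Otachi,
M.~Vasilakis, and D.~Vaz,
\emph{Lower bounds for meta-reconfiguration},
MFCS 2026, LIPIcs 386, Article 55.

\bibitem{FernauMann25}
H.~Fernau and K.~Mann,
\emph{How to reconfigure your alliances}, arXiv:2509.08798, 2025.

\bibitem{GIKO}
T.~Gima, T.~Ito, Y.~Kobayashi, and Y.~Otachi,
\emph{Algorithmic meta-theorems for combinatorial reconfiguration revisited},
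Algorithmica 86 (2024); also ESA 2022, LIPIcs 244, 61:1--61:15.
Our comparisons refer to arXiv:2207.01024.

\bibitem{Ito11}
T.~Ito, E.~D. Demaine, N.~J.~A. Harvey, C.~H. Papadimitriou, M.~Sideri,
R.~Uehara, and Y.~Uno,
\emph{On the complexity of reconfiguration problems},
Theoret. Comput. Sci. 412 (2011), 1054--1065.

\bibitem{Knop19}
D.~Knop, M.~Kouteck\'y, T.~Masa\v{r}\'ik, and T.~Toufar,
\emph{Simplified algorithmic metatheorems beyond MSO: Treewidth and
neighborhood diversity}, Log. Methods Comput. Sci. 15(4) (2019).

\bibitem{Lampis12}
M.~Lampis,
\emph{Algorithmic meta-theorems for restrictions of treewidth},
Algorithmica 64 (2012), 19--37.

\bibitem{Mattson70}
R.~L. Mattson, J.~Gecsei, D.~R. Slutz, and I.~L. Traiger,
\emph{Evaluation techniques for storage hierarchies},
IBM Systems Journal 9 (1970), 78--117.

\bibitem{Mouawad14}
A.~E. Mouawad, N.~Nishimura, V.~Raman, and M.~Wrochna,
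\emph{Reconfiguration over tree decompositions},
IPEC 2014, LNCS 8894, 246--257.

\bibitem{Tardos85}
\'E.~Tardos,
\emph{A strongly polynomial minimum cost circulation algorithm},
Combinatorica 5 (1985), 247--255.

\bibitem{Wrochna18}
M.~Wrochna,
\emph{Reconfiguration in bounded bandwidth and tree-depth},
J. Comput. Syst. Sci. 93 (2018), 1--10.

\end{thebibliography}
\end{document}
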